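\documentclass[useAMS,usenatbib,onecolumn]{mnras}
\usepackage{amsmath}
\usepackage{amsfonts}
\title[Stable $\Lambda CDM$ periodic cosmology]{Stable $\Lambda CDM$ periodic cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pubyear{2026}
\begin{document}
\maketitle

\begin{abstract}
In a $\Lambda CDM$ periodic cosmology, inflation, radiation and matter eras recur forever because the density parameters follow a closed orbit. We ask whether such a history can be an attractor. The two models proposed by Fay are not, since spatial curvature grows at each period. We prove a criterion valid for any smooth coupling of a vacuum energy to matter and radiation. A closed orbit that attracts nearby flat solutions exponentially, and whose expansion is accelerated on average, is nonlinearly stable in General Relativity under small perturbations without any symmetry, vorticity included. If the expansion is decelerated on average, it is unstable. We then give an explicit stable model, in which the decay rate of the vacuum per e-fold depends only on the ratio of matter to radiation. It has a unique limit cycle, which attracts every flat trajectory with positive densities except one equilibrium point. The cycle can be made to pass through any present density parameters, to follow $\Lambda CDM$ with any accuracy back to any redshift, and to contain as many e-folds of inflation as desired. All results are analytical.
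\end{abstract}
\begin{keywords}
cosmology: theory -- dark energy -- inflation
\end{keywords}

\section{Introduction}\label{s0}
The standard history of the Universe contains two epochs of accelerated expansion, inflation \citep{Gut81} and the present one \citep{Rie98,Per99}. Several models treat them as members of a longer sequence. In \citet{Dod00}, a modulated exponential potential makes dark energy dominate repeatedly. In \citet{BarLyk06}, a scalar field with an oscillatory Lagrangian decays into radiation and matter, and its successive accelerations add up to a sufficient inflation. In \citet{Ili09}, a phantom phase leads from one cycle to the next. In \citet{Per14}, coupled dark fluids and curvature obey Lotka--Volterra equations with a continuous family of closed orbits.

Our starting point is the $\Lambda CDM$ periodic cosmology of \citet{Fay15,Fay20}. A vacuum energy is coupled to radiation and matter in such a way that the density parameters $(\Omega_m,\Omega_r)$ describe a closed curve, so that the present acceleration becomes the next inflation. \citet{Fay20} gives conditions for the linearised equations to have a center, and fits the simplest such model to data. Its accelerated phases last $7.3$ e-folds, and obtaining longer ones is left open. A more basic question is whether the Universe would reach such a curve and stay on it. Orbits around a center do not attract each other, and the phase plane leaves out curvature, anisotropy and inhomogeneity.

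Nonlinear future stability without symmetry is known for fluids with a positive cosmological constant \citep{Spe12,HadSpe15,Oli16}, for power law inflation \citep{Rin09} and for the Einstein--de Sitter model with a polytropic fluid \citep{Ber26}. In these cases the expansion settles into a single regime. A periodic cosmology returns infinitely often to radiation and dust eras, during which perturbations can grow. We know of no earlier nonlinear stability proof for such a history.

In this paper we construct a $\Lambda CDM$ periodic cosmology that is a global attractor of the phase plane and a nonlinearly stable solution of the full Einstein equations. In section \ref{s1} we determine which closed orbits are stable, for general coupling functions. The criterion excludes both models of \citet{Fay15,Fay20}. In section \ref{s2} we give an explicit model that satisfies it, prove that its limit cycle is unique and bound its departure from $\Lambda CDM$. Section \ref{s3} discusses the results and their limits.

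\section{Cosmological models compatible with a stable $\Lambda CDM$ periodic cosmology}\label{s1}
We first obtain a necessary condition for stability from spatial curvature. We then show that its strict form controls all small perturbations. We set $8\pi G=c=1$, take dark energy to be a vacuum ($w=-1$) and assume positive densities.

\subsection{Homogeneous models and spatial curvature}\label{s11}
For a flat Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) metric, with $\rho=\rho_m+\rho_r+\rho_d$ and $Q=Q_m+Q_r$,
\begin{equation}\label{flrw}
3H^2=\rho,\qquad \dot\rho_m+3H\rho_m=Q_m,\qquad \dot\rho_r+4H\rho_r=Q_r,\qquad \dot\rho_d=-Q .
\end{equation}
Let $\Omega_i=\rho_i/(3H^2)$ and $q_i=Q_i/(3H^3)$. We assume that $q_m$ and $q_r$ are smooth functions of $(\Omega_m,\Omega_r)$ in the open triangle where the three $\Omega_i$ are positive. With $'=d/dN$ and $N=\ln a$, one has \citep{Fay20}
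\begin{equation}\label{plane}
\Omega_m'=\Omega_m(3\Omega_m+4\Omega_r-3)+q_m,\qquad
\Omega_r'=\Omega_r(3\Omega_m+4\Omega_r-4)+q_r .
\end{equation}
We attach three numbers to a closed orbit: its period $P$ in e-folds, the derivative $\mu>0$ of its first return map, and
$$
D=\oint(3\Omega_m+4\Omega_r)\,dN>0 .
$$
Since $(\ln\rho)'=-3\Omega_m-4\Omega_r$, every density is multiplied by $e^{-D}$ in one period. Integrating $(\ln\rho_m)'$ and $(\ln\rho_r)'$ then gives
\begin{equation}\label{sum}
D=3P-\oint\frac{q_m}{\Omega_m}\,dN=4P-\oint\frac{q_r}{\Omega_r}\,dN .
\end{equation}
The deceleration parameter has mean value $D/(2P)-1$ with respect to $N$. The expansion is thus accelerated on average when $D<2P$.

Now add a curvature parameter $\Omega_K=\pm(aH)^{-2}$, on which the couplings may depend in any smooth way. It obeys
$$
(\ln|\Omega_K|)'=3\Omega_m+4\Omega_r+2\Omega_K-2 .
$$
By continuous dependence on initial data, a solution close to the flat orbit follows it for $P$ e-folds, and $\ln|\Omega_K|$ changes by an amount close to $D-2P$. If $D>2P$, a curved solution that remained close forever would have unbounded $|\Omega_K|$, which is a contradiction.

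Hence \emph{a closed orbit with $D>2P$ is unstable}. By (\ref{sum}), stability requires the mean values of $q_m/\Omega_m$ and $q_r/\Omega_r$ to be at least $1$ and $2$. The vacuum must feed both matter and radiation. This has the following consequences for the earlier models.
\begin{itemize}
\item The model of \citet{Fay20} has $q_m=0$ and $q_r=\alpha\Omega_r\Omega_d$, so $D=3P$. At its best fit, $P=38.1$, a small $\Omega_K$ is multiplied by more than $10^{16}$ per period. Moreover $\Omega_m^{\alpha-4}\Omega_r^3\Omega_d$ is constant, so $\mu=1$. This is the usual first integral of a zero-sum rock--paper--scissors game \citep{HofSig98}.
\item The model of \citet{Fay15} has $q_m/\Omega_m=\Omega_r\Omega_d\leq 1/4$, so $D\geq 11P/4$. Its repeated inflations do not solve the flatness problem, however long each one lasts.
\end{itemize}

\subsection{Field equations without symmetry}\label{s12}
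To treat general perturbations we need a covariant form of (\ref{flrw}); see \citet{Wan12} for covariant interacting vacuum models. We give matter and radiation independent unit velocities $n^\mu$ and $u^\mu$, put $h=\frac43\rho_r$ and $p=\frac13\rho_r-\rho_d$, and take
\begin{equation}\label{cov}
\begin{gathered}
G^{\mu\nu}=T^{\mu\nu}=\rho_m n^\mu n^\nu+h\,u^\mu u^\nu+p\,g^{\mu\nu},\\
\nabla_\nu(\rho_m n^\mu n^\nu)=Q_m n^\mu,\qquad u^\mu\nabla_\mu\rho_d=-Q,\qquad
Q_i=3\left(\frac{\rho}{3}\right)^{3/2}q_i\!\left(\frac{\rho_m}{\rho},\frac{\rho_r}{\rho}\right).
\end{gathered}
\end{equation}
Here $\rho$ is still the sum of the three rest frame densities. These equations are local and reduce to (\ref{flrw}) in the flat FLRW case. Matter is pressureless and moves on geodesics.

We write (\ref{cov}) as a symmetric hyperbolic system in a frame carried by the matter. Such frames were used by \citet{Fri98}. The gravitational part is of the type introduced by \citet{Est97}, see also \citet{BucBar03} and \citet{FouSmu21}, and we express it with the complex connection of \citet{Ash86}. We give the derivation because we need it for the matter content (\ref{cov}).

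\subsubsection{Evolution equations}
Let space be a compact orientable three-manifold $\mathcal M$ without boundary, with a fixed global frame $X_i$. Latin indices run from $1$ to $3$ and are summed when repeated. The metric is defined by the orthonormal frame
$$
e_0=n=\partial_t,\qquad e_a=\beta_a\partial_t+e_a^iX_i,\qquad |\beta|<1,
$$
with dual frame $\theta^\alpha$. We take the frame parallel along $n$. The connection forms are then
$$
\omega^0{}_b=\omega^b{}_0=K_{ab}\theta^a,\qquad \omega^b{}_c=\epsilon_{bcd}L_{ad}\theta^a .
$$
The matrix $K$ contains the expansion, shear and vorticity of matter. We treat $A=K+iL$ as an independent unknown and define
\begin{equation}\label{EB}
\begin{aligned}
\mathsf E_{ab}&=\dot A_{ab}+K_{ac}A_{cb},\\
\mathsf B_{ab}&=\epsilon_{acd}\,e_c(A_{db})+L_{cc}A_{ab}-L_{ca}A_{cb}+\tfrac i2\epsilon_{acd}\epsilon_{bef}A_{ce}A_{df} .
\end{aligned}
\end{equation}
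With $u^0=(1+u^au^a)^{1/2}$, and $\nabla$ the derivative defined by $\omega$, the evolution equations are
\begin{align}
&\dot\beta_a=-K_{ab}\beta_b,\qquad \dot e_a^i=-K_{ab}e_b^i,\label{ev1}\\
&\mathsf E_{ab}+i\mathsf B_{ab}=T^{ab}-\tfrac12(T^{00}+T^{cc})\delta_{ab}-i\epsilon_{abc}T^{0c},\label{ev2}\\
&\dot\rho_m+K_{aa}\rho_m=Q_m,\qquad u^\mu e_\mu(\rho_d)=-Q,\label{ev3}\\
&\frac3h\,u^\mu e_\mu(p)+\nabla_\mu u^\mu=\frac{4Q-Q_mu^0}{h},\label{ev4}\\
&h\,u^\mu\nabla_\mu u^a+e_a(p)+u^au^\mu e_\mu(p)=Q_mu^0u^a .\label{ev5}
\end{align}
Given (\ref{ev3}) and $h=4(p+\rho_d)$, the last two equations are the projections of $\nabla_\mu T^{\alpha\mu}=0$ along and across $u$.

This system is symmetric. The derivative terms of (\ref{ev2}) are $e_0(A_{ab})+i\epsilon_{acd}e_c(A_{db})$, whose coefficients are Hermitian. In (\ref{ev4}), the derivatives of the velocity appear as $(e_a+u^ae_0/u^0)(u^a)$. After multiplying (\ref{ev5}) by the positive matrix $\delta_{ab}-u^au^b/(u^0)^2$, the derivatives of the pressure appear as $(e_a+u^ae_0/u^0)(p)$. The remaining equations are transport equations. The coefficient of $\partial_t$ is positive definite for small $\beta_a$ and $u^a$.

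\subsubsection{Constraints}
We now show that a solution of (\ref{ev1})--(\ref{ev5}) solves (\ref{cov}) if its data satisfy the Einstein constraints. Let $\Theta^\alpha$ and $R^\alpha{}_\beta$ be the torsion and curvature two-forms of $\omega$, and $d_\omega$ its exterior covariant derivative. Equation (\ref{ev1}) says that $\Theta^\alpha(e_0,\cdot)=0$. Put
$$
A_b=A_{ab}\theta^a,\qquad F_b=dA_b+\tfrac i2\epsilon_{bcd}A_c\wedge A_d=R^b{}_0+\tfrac i2\epsilon_{bcd}R^c{}_d .
$$
The forms $\mathcal F^0{}_a=\mathcal F^a{}_0=F_a$ and $\mathcal F^a{}_b=-i\epsilon_{abc}F_c$ are the components of $R+i\,{}^*R$, the dual acting on frame indices. Let $\mathcal G^\alpha=\mathcal F^\alpha{}_\beta\wedge\theta^\beta$. The two Bianchi identities give
\begin{equation}\label{bianchi}
d_\omega\Theta^\alpha={\rm Re}\,\mathcal G^\alpha,\qquad d_\omega\mathcal G^\alpha=\mathcal F^\alpha{}_\beta\wedge\Theta^\beta .
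\end{equation}
Let $\Sigma_\mu$ be the contraction of $\theta^0\wedge\theta^1\wedge\theta^2\wedge\theta^3$ with $e_\mu$. When the torsion vanishes, $-i\mathcal G^\alpha$ is the Einstein three-form $G^{\alpha\mu}\Sigma_\mu$.

Expanding $dA_b$ shows that (\ref{EB}) are the components of
$$
\hat F_b=F_b-A_{ab}\Theta^a=\mathsf E_{ab}\,\theta^0\wedge\theta^a+\tfrac12\mathsf B_{ab}\,\epsilon_{acd}\,\theta^c\wedge\theta^d .
$$
Build $\hat{\mathcal G}^\alpha$ from $\hat F$ as $\mathcal G^\alpha$ was built from $F$. Then $Z^\alpha=Z^{\alpha\mu}\Sigma_\mu=-i\hat{\mathcal G}^\alpha-T^{\alpha\mu}\Sigma_\mu$ has components
\begin{align*}
Z^{00}&=-i\mathsf B_{cc}-T^{00},& Z^{0a}&=i\epsilon_{abc}\mathsf E_{bc}-T^{0a},\\
Z^{a0}&=-\epsilon_{abc}\mathsf B_{bc}-T^{0a},& Z^{ab}&=\mathsf E_{ab}+i\mathsf B_{ba}-\mathsf E_{cc}\delta_{ab}-T^{ab}.
\end{align*}
Set $\zeta=Z^{00}$ and $\zeta_a=Z^{a0}$. Eliminating $\mathsf E$ with (\ref{ev2}) leaves
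\begin{equation}\label{Z}
Z^{0a}=-\zeta_a,\qquad Z^{ab}=-\zeta\delta_{ab}+i\epsilon_{abc}\zeta_c .
\end{equation}

Write $\approx$ for equality up to terms that are real-linear in the undifferentiated components of $(\Theta,\zeta,\zeta_a)$, with smooth coefficients. The difference $\hat{\mathcal G}-\mathcal G$ is a sum of exterior products of one-forms with $\Theta$. The first identity (\ref{bianchi}) therefore gives $d\Theta^\alpha\approx-{\rm Im}\,Z^\alpha\approx0$, and the second then gives $d_\omega\hat{\mathcal G}^\alpha\approx0$. Also $d_\omega(T^{\alpha\mu}\Sigma_\mu)\approx0$, because $\nabla_\mu T^{\alpha\mu}=0$. Hence $dZ^\alpha\approx0$. Using (\ref{Z}), and Cartan's formula for $\Theta$, we get
\begin{equation}\label{sub}
\mathcal L_{\partial_t}\Theta^\alpha\approx0,\qquad \dot\zeta-e_a(\zeta_a)\approx0,\qquad \dot\zeta_a-e_a(\zeta)+i\epsilon_{abc}e_b(\zeta_c)\approx0 .
\end{equation}
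This is a linear homogeneous symmetric hyperbolic system. In its last two equations, the coefficient of $\partial_t$ has eigenvalues $1\pm|\beta|>0$.

Initial data consist of the induced metric, the extrinsic curvature, the densities and the two velocities. Once an orthonormal frame with $e_0=n$ is chosen along the initial slice, they determine $\beta_a$, $e^i_a$ and the restriction of $\omega$ to the slice. Since $\omega(e_0)=0$, they also determine $A$. The restriction of $\Theta$ vanishes by construction, so $\Theta=0$ initially. The restriction of $Z^\alpha$ vanishes by the Einstein constraints and (\ref{bianchi}). This means $Z^{\alpha0}+\beta_aZ^{\alpha a}=0$, a linear system for $(\zeta,\zeta_a)$ whose matrix is the above coefficient of $\partial_t$. Thus $\zeta=\zeta_a=0$ initially. By uniqueness for (\ref{sub}), $\Theta=Z=0$ at all times, and (\ref{cov}) holds.

\subsection{Nonlinear stability}\label{s13}
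Consider a closed orbit with $D<2P$. Fix $0<\kappa<2P/D-1$ and define
$$
\tau=\ln t,\qquad U=\left(\beta_a,\ t^{1+\kappa}e_a^i,\ tA_{ab},\ t^2\rho_m,\ t^2\rho_d,\ t^2p,\ u^a\right).
$$
The $Q_i$ are homogeneous of degree $3/2$ in the densities. So (\ref{ev1})--(\ref{ev5}), split into real and imaginary parts, become
\begin{equation}\label{sys}
\mathcal A^0(U)\,\partial_\tau U+e^{-\kappa\tau}\mathcal A^i(U)\,X_iU=\mathcal A^0(U)\,V_0(U),
\end{equation}
with $V_0$ smooth and the $\mathcal A^\mu$ smooth and symmetric.

On the closed orbit we measure time from the singularity, $t=\int_{-\infty}^NdN/H$, and choose units so that a given point of the orbit is reached at $t=1$. One period multiplies $t$ by $e^{D/2}$, so $tH$ and $t^2\rho_i$ are periodic in $\tau$. Together with $A_{ab}=H\delta_{ab}$ and $\beta_a=e_a^i=u^a=0$, they define a periodic solution $\bar U(\tau)$ of $\partial_\tau U=V_0(U)$, near which $\mathcal A^0>0$. The value $e^i_a=0$ is the limit in which space is much larger than the Hubble radius. We shall prove the following statement, where $H^k$ is the Sobolev space on $\mathcal M$.

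\medskip\noindent\textbf{Stability criterion.} \emph{Let a closed orbit of (\ref{plane}) have $\mu<1$ and $D<2P$. There are an integer $k$ and numbers $\delta,\eta,C>0$ with the following property. Any smooth data at $t=1$ that satisfy the Einstein constraints and $\|U-\bar U(0)\|_{H^k}\leq\delta$ give a smooth solution of (\ref{cov}) on $[1,\infty)\times\mathcal M$. It has positive densities, its causal geodesics are complete to the future, and}
\begin{equation}\label{conv}
|U(\tau,\mathbf x)-\bar U(\tau+\psi(\mathbf x))|\leq Ce^{-\eta\tau}
\end{equation}
\emph{for some continuous function $\psi$ on $\mathcal M$.}

\subsubsection{Equations without gradients}
The ordinary differential equation $\partial_\tau U=V_0(U)$ has a growing mode that violates the Friedmann constraint. We first remove it. Eliminating time derivatives with (\ref{sys}), we can write $t^2{\rm Re}\,\zeta=\chi(U)+O(e^{-\kappa\tau}|XU|)$, where $\chi$ is smooth and vanishes on $\bar U$. Let $V$ be obtained from $V_0$ by subtracting $\frac13\chi\delta_{ab}$ from the equation for $tK_{ab}$. Since $\zeta=0$, any solution of (\ref{cov}) near $\bar U$ satisfies
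\begin{equation}\label{forced}
\partial_\tau U=V(U)+J,\qquad |J|\leq Ce^{-\kappa\tau}|XU| .
\end{equation}

We compute the Floquet multipliers of $\bar U$ for the vector field $V$. Write $K_{ab}=H\delta_{ab}+\sigma_{ab}+\varpi_{ab}$, with $\sigma$ symmetric and trace free and $\varpi$ antisymmetric, and put $j_a=hu^a$. To first order in $\beta_a,e^i_a,u^a,\sigma,\varpi$ and $L$, the equation $\partial_\tau U=V(U)$ gives
\begin{equation}\label{lin}
\begin{gathered}
\dot\beta_a=-H\beta_a,\qquad \dot e^i_a=-He^i_a,\qquad \dot\sigma=-3H\sigma,\qquad \dot\varpi=-H\varpi,\\
\partial_tj_a=-4Hj_a-\dot p\,\beta_a,\qquad \dot L_{ab}=-HL_{ab}+\epsilon_{abc}(\dot H\beta_c-j_c).
\end{gathered}
\end{equation}
This system is triangular. Including the powers of $t$ in $U$, its multipliers are
$$
\begin{array}{c|ccccc}
\mbox{variable}&\beta_a&t^{1+\kappa}e^i_a&t\sigma&t\varpi,\ tL&u^a\\ \hline
\mbox{multiplier}&e^{-P}&e^{(1+\kappa)D/2-P}&e^{D/2-3P}&e^{D/2-P}&e^{D-4P}
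\end{array}
$$
To the same order, $\chi=t^2(3H^2-\rho)$ and the four remaining variables decouple. The densities obey the conservation equations (\ref{flrw}), with $Q_i$ as in (\ref{cov}), and
$$
\dot H=-\tfrac12(\rho_m+h)-\tfrac13(3H^2-\rho).
$$
It follows that $\partial_\tau\chi=2(1-tH)\chi$, which gives the multiplier $e^{D-2P}$. On the invariant surface $\chi=0$, the equations are (\ref{plane}) and
\begin{equation}\label{tH}
(tH)'=1-\tfrac12(3\Omega_m+4\Omega_r)\,tH .
\end{equation}
Their return map has multipliers $\mu$ and $e^{-D/2}$. All the multipliers transverse to $\bar U$ are therefore smaller than one.

Such a periodic orbit attracts a neighbourhood exponentially. On that neighbourhood there is a smooth asymptotic phase $\vartheta$, defined modulo $D/2$, with $d\vartheta\cdot V=1$ and $\vartheta(\bar U(\tau))=\tau$ \citep{Guc75}. Let $\Phi$ be the flow of $V$ and let ${\rm dist}$ be the distance to the orbit. For small $\kappa_1>0$ and large $\lambda_1$, the function
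$$
\varrho(U)=\int_0^{\lambda_1}e^{\kappa_1\lambda}\,{\rm dist}(\Phi_\lambda U)\,d\lambda
$$
is Lipschitz, is comparable to ${\rm dist}(U)$, and decays at least like $e^{-\kappa_1\tau}$ along the flow. At each point of $\mathcal M$, (\ref{forced}) thus implies
\begin{equation}\label{ode}
|\partial_\tau\vartheta-1|\leq C|J|,\qquad \partial_\tau\varrho\leq-\kappa_1\varrho+C|J|,\qquad |U-\bar U(\vartheta)|\leq C\varrho .
\end{equation}

\subsubsection{Control of the gradients}
It remains to show that $J$ is small and integrable. We let a high Sobolev norm grow, at a rate independent of its order, and then interpolate. This method was used near the Big Bang by \citet{FRS23}.

We use two standard facts \citep[chapters 13 and 16]{Tay96}. First, smooth data for (\ref{sys}) have a unique smooth local solution, which depends continuously on the data in $H^k$ for $k\geq3$. It continues as long as $\|XU\|_\infty$ is bounded and $U$ stays in a compact set where $\mathcal A^0>0$. Second, let $W=U-\bar U(\tau)$ be bounded, let $Y$ be a smooth function, and let $X^I$ be a product of at most $k$ of the $X_i$. Then the Moser inequalities give
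\begin{align*}
\|Y(U)-Y(\bar U)-dY(\bar U)W\|_{H^k}&\leq C_k\|W\|_\infty\|W\|_{H^k},\\
\|[X^I,Y(U)X_i]W\|_{L^2}&\leq C_k(1+\|XW\|_\infty)\|W\|_{H^k}.
\end{align*}

Fix a compact neighbourhood of the orbit in which $\mathcal A^0>0$, the densities and the symmetric part of $K$ are positive, and (\ref{ode}) holds. The difference $W$ satisfies
$$
\partial_\tau W+e^{-\kappa\tau}(\mathcal A^0)^{-1}\mathcal A^iX_iW=V_0(U)-V_0(\bar U).
$$
Apply $X^I$, multiply by $\mathcal A^0X^IW$ and integrate by parts. The energy $\mathcal E_k=\sum_{|I|\leq k}\int X^IW\cdot\mathcal A^0X^IW$, which is equivalent to $\|W\|^2_{H^k}$, then obeys
\begin{equation}\label{energy}
\partial_\tau\mathcal E_k\leq\left[C_0+C_k\|W\|_\infty+C_ke^{-\kappa\tau}(1+\|XW\|_\infty)\right]\mathcal E_k .
\end{equation}
The constant $C_0$ does not depend on $k$. Indeed, it comes from only two terms. One is the part $d\mathcal A^0\cdot V_0$ of $\partial_\tau\mathcal A^0$. The other is the matrix $dV_0(\bar U)$, which is constant in space and commutes with $X^I$.

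Choose $k\geq\max(4,\,3(C_0+1)/\kappa)$. Then choose $\delta_1\leq\min(1,1/C_k)$ so small that $|W|\leq\delta_1$ keeps $U$ in our neighbourhood. Consider the largest interval starting at $\tau=0$ on which
\begin{equation}\label{boot}
\|W\|_\infty\leq\delta_1,\qquad \|XW\|_\infty\leq e^{\kappa\tau/2}.
\end{equation}
In what follows, $C$ is independent of $\delta$ and of the length of this interval. The last term in the bracket of (\ref{energy}) is integrable, so $\|W\|_{H^k}\leq C\delta\,e^{(C_0+1)\tau/2}$. Sobolev embedding and interpolation give
$$
\|XW\|_\infty\leq C\|W\|_{H^3}\leq C\|W\|_{L^2}^{1-3/k}\|W\|_{H^k}^{3/k}\leq C\delta^{3/k}e^{\kappa\tau/2}.
$$
Hence $|J|\leq C\delta^{3/k}e^{-\kappa\tau/2}$, and (\ref{ode}) gives $\|W\|_\infty\leq C\delta^{3/k}$. For small $\delta$, both bounds are strictly better than (\ref{boot}). The solution therefore exists and satisfies them for all $\tau\geq0$. By (\ref{ode}), $\vartheta-\tau$ converges uniformly and exponentially to a function $\psi$, and $\varrho$ decays exponentially. This is (\ref{conv}).

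Finally, let $\xi^\alpha e_\alpha$ be the tangent of a future directed causal geodesic with affine parameter $\lambda$. Then $d\xi^0/d\lambda=-K_{ab}\xi^a\xi^b\leq0$ and $dt/d\lambda\leq2\xi^0$. As $\mathcal M$ is compact, $t\to\infty$ along an inextendible causal curve, so $\lambda\to\infty$. This completes the proof.

\subsubsection{Consequences}
By (\ref{conv}), every observer comoving with matter sees the local density parameters converge to the same closed orbit. The shear and vorticity in Hubble units, and the relative velocity of the fluids, tend to zero. Only a phase shift remains.

The admissible data include FLRW data of large curvature radius on the three-sphere and on compact hyperbolic manifolds. By subsection \ref{s11}, these same data leave the orbit if $D>2P$. The threshold $D=2P$ is therefore sharp.

On a torus, no condition on the initial size of space is needed. Take a flat FLRW solution whose density parameters converge to the orbit. By the linear equation (\ref{tH}), $tH$ converges to its periodic counterpart, and then $t^{1+\kappa}/a\to0$. After a finite time and a change of units, the solution satisfies the hypothesis of the criterion with $\delta/2$ in place of $\delta$. By continuous dependence, all its sufficiently small perturbations satisfy the hypothesis too. Hence \emph{every flat FLRW solution in the basin of the orbit is nonlinearly stable to the future on any three-torus}.

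\section{A stable $\Lambda CDM$ periodic model}\label{s2}
We now need a closed orbit that has $\mu<1$ and $D<2P$ and that contains a $\Lambda CDM$ era. We take
\begin{equation}\label{model}
q_m=b\,s(y)\,\Omega_d,\qquad q_r=(1-b)\,s(y)\,\Omega_d,\qquad y=\frac{1-b}{b}\,\frac{\Omega_m}{\Omega_r},
\end{equation}
with the smooth non-increasing function
$$
s(y)=\begin{cases}\varepsilon+\gamma\,e^{-1/(3-y)},&y<3,\\ \varepsilon,&y\geq3,\end{cases}
\qquad\qquad \gamma\geq100,\quad 0<\varepsilon\leq10^{-2},\quad 0<b<1 .
$$
Thus $\rho_d'=-s\rho_d$. A fixed fraction $b$ of the released energy goes to matter, as in \citet{BarLyk06}. The decay is slow when the ratio of matter to radiation is above a threshold, and fast when it is well below. The couplings contain no periodic function and no preferred scale.

\subsection{Model dynamics}\label{s21}
We shall prove the following statement, where $\ell=\ln(1/\varepsilon)$.

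\medskip\noindent\textbf{Global attractor.} \emph{For all the above parameter values, the open triangle contains exactly one equilibrium point, which is a repeller, and exactly one closed orbit. The closed orbit attracts every trajectory other than the equilibrium point, and}
\begin{equation}\label{main}
\mu<3\varepsilon,\qquad \frac{\gamma}{10}<D<\gamma,\qquad \ell<3P-D<\ell+8 .
\end{equation}
We use the Poincar\'e--Bendixson theorem, Dulac's criterion, and the fact that $\ln\mu$ is the integral of the divergence of the vector field over a period \citep{Per01}.

\subsubsection{Equilibrium point and late time behaviour}
The variables $r=\rho_r/[(1-b)\rho_d]$ and $m=\rho_m/(b\rho_d)$ map the triangle onto the open quadrant. They satisfy $y=m/r$ and
\begin{equation}\label{rm}
r'=(s-4)r+s,\qquad m'=(s-3)m+s,
\end{equation}
where $b$ no longer appears. Since $y'=y+s(1-y)/r$, every trajectory enters the region $y>1$ and stays there. In that region $s<0.61\gamma$, and with $x=m-r$ we have
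\begin{equation}\label{xy}
(\ln y)'=1-v,\qquad (\ln x)'=-f(y),\qquad v=\frac{s\,(y-1)^2}{xy}<\frac sr,\qquad f=3-s-\frac1{y-1}.
\end{equation}
The function $f$ is strictly increasing, with $f(3)>0$. Since $s(2.7)>3.5$, its only zero $y_e$ lies in $(2.7,3)$, and $s(y_e)>2.4$. The only equilibrium point is $y=y_e$, $v=1$.

Let $\mathbf V$ be the vector field (\ref{rm}). A direct calculation gives
\begin{equation}\label{div}
s\,{\rm div}\,(\mathbf V/s)=2s+\nu-7,\qquad \nu=-\frac{d\ln s}{d\ln y}=\frac{s-\varepsilon}{s}\,\frac{y}{(3-y)^2},
\end{equation}
with $\nu=0$ for $y\geq3$. Define $\hat y\in(y_e,3)$ by $s(\hat y)=2\varepsilon$. Then $2s+\nu-7>0$ for $y\leq\hat y$, because $2s>7$ for $y\leq2.7$ and $\nu\geq15$ for $2.7\leq y\leq\hat y$. At the equilibrium point the Jacobian thus has positive trace. By (\ref{xy}) its determinant is $y\,df/dy>0$, so the point is a repeller. By Dulac's criterion in the convex sector $y\leq\hat y$, any closed orbit must reach $y>\hat y$.

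Trajectories stay away from the axes in the future, since $r'\geq\varepsilon-4r$ and $m>r$. They are also bounded. Indeed, by (\ref{xy}),
\begin{equation}\label{big}
r\geq2\gamma\quad\mbox{implies}\quad(\ln y)'>0.695 .
\end{equation}
On an interval where $m\geq6\gamma$, the inequality $y\leq3$ forces $r\geq2\gamma$. It can thus hold only during the first two e-folds of the interval, when $m$ grows by a bounded factor. Afterwards $s=\varepsilon$ and $m$ decreases. By the Poincar\'e--Bendixson theorem, every trajectory other than the equilibrium point tends to a closed orbit.

\subsubsection{Shape of a closed orbit}
Consider any closed orbit. It surrounds the equilibrium point. The two half-lines $y=y_e$ on either side of that point are transverse to the flow, so the orbit crosses each exactly once. Where $y'=0$ we have $(\ln y)''=-f$. Thus $y$ has one maximum and one minimum per period, and is monotonic between them. We follow the orbit through four stages, starting where it descends through $\hat y$.

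\begin{itemize}
\item \emph{Descent to $y=4/3$.} At $\hat y$ we have $v\geq1$, so $x\leq8\varepsilon/3$ and $1/x\geq37.5$. Then $x$ decreases until $y=y_e$. For $4/3\leq y\leq y_e$ we have $0\leq-f\leq s$ and $(y-1)^2/y\geq1/12$. As long as $1/x\geq24$, it follows that
\begin{equation}\label{desc1}
v\geq2s>2\qquad(4/3\leq y\leq y_e),
\end{equation}
and therefore
$$
\frac{d(1/x)}{dy}=\frac{-f}{xy(v-1)}\leq\frac{2s}{xyv}=\frac2{(y-1)^2}.
$$
So $1/x$ decreases by less than $6$ over this range and remains above $24$. The orbit passes below $y=4/3$, and (\ref{desc1}) holds on the way.

\item \emph{Ascent to $y=3$.} When the orbit rises through $4/3$ we have $v\leq1$, so $x\geq s(4/3)/12>0.045\gamma$. As $(\ln y)'<1$, it takes more than $\ln(5/4)>0.223$ e-folds to reach $5/3$. During this time $s>0.472\gamma$ and $-f>0.457\gamma$. Hence
$$
D=\oint s\,dN>\gamma/10,\qquad x>0.045\,\gamma\,e^{\gamma/10}\quad\mbox{at }y=5/3 .
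$$
For $5/3\leq y\leq3$ we have $s<0.48\gamma$ and $f<2.5$. As long as $v\leq0.01$, the time spent in this range is less than $0.6$ e-folds. Then $x>0.01\gamma e^{\gamma/10}$, which gives $v<0.003$. So the bound $v\leq0.01$ persists and the orbit reaches $y=3$. Labelling this point by $+$, we get
\begin{equation}\label{plus}
m_+=3r_+,\qquad r_+>\tfrac12e^{\gamma/10}>10^4 .
\end{equation}

\item \emph{Slow arc, $y\geq3$.} Here (\ref{rm}) is linear. With $r_*=\varepsilon/(4-\varepsilon)$ and $m_*=\varepsilon/(3-\varepsilon)$,
$$
r-r_*\propto e^{-(4-\varepsilon)N},\qquad m-m_*\propto e^{-(3-\varepsilon)N}.
$$
After $S$ e-folds the orbit returns to $y=3$, at a point that we label by $-$. There $v\geq1$, so $m_-=3r_-\leq2\varepsilon$. Therefore
\begin{equation}\label{S}
e^{(3-\varepsilon)S}=\frac{m_+-m_*}{m_--m_*}>\frac{m_+}{m_-}>10^6 ,
\end{equation}
and $e^S>100$. Since $m_*<3r_*$, we have $0<r_--r_*<\frac13(m_--m_*)e^{-S}<r_-/100$. It follows that
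\begin{equation}\label{minus}
0.25\,\varepsilon<r_-<0.254\,\varepsilon,\qquad 0.41\,\varepsilon<m_--m_*<0.43\,\varepsilon,\qquad S>\frac{\gamma}{30}+\frac{\ell}{3}.
\end{equation}

\item \emph{Descent from $y=3$ to $y_e$.} Here $x\leq2r_-<0.508\,\varepsilon$ and $(y-1)^2/y>1.07$, so
\begin{equation}\label{desc2}
v>2s/\varepsilon\qquad(y_e\leq y\leq3).
\end{equation}
\end{itemize}

\subsubsection{Period, multiplier and uniqueness}
Call the part of the orbit with $y\leq3$ the fast arc. We bound its duration in three pieces.
\begin{itemize}
\item On the descent from $3$ to $4/3$, (\ref{desc1}) and (\ref{desc2}) give $v-1\geq\max(1,s)$. Both its duration and its contribution to $D$ are at most $\ln(9/4)<0.82$.
\item From there until the orbit rises through $5/3$, we have $(1+r)'>(s-4)(1+r)>0.43\gamma(1+r)$. So $r$ can stay below $2\gamma$ for at most $\ln(1+2\gamma)/(0.43\gamma)<0.124$ e-folds. By (\ref{big}), the piece lasts less than $0.124+\ln(5/3)/0.695<0.86$ e-folds.
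\item The ascent from $5/3$ to $3$ lasts less than $0.6$ e-folds.
\end{itemize}
Thus $P-S<2.3$, and the fast arc contributes less than $0.82+(0.86\times0.61+0.6\times0.48)\gamma<0.83\gamma$ to $D$.

Next, $3P-D=\oint(3-s)dN$. On the slow arc we use (\ref{S}), and on the fast arc the identity $3-s=3/(1+m)-[\ln(1+m)]'$. This gives
$$
3P-D=\ln\frac{(m_+-m_*)(1+m_-)}{(1+m_+)(m_--m_*)}+\int_{\rm fast}\frac{3\,dN}{1+m}.
$$
By (\ref{plus}) and (\ref{minus}), the logarithm lies between $\ell$ and $\ell+1$. The integral lies between $0$ and $6.9$. This proves the last estimate in (\ref{main}). It also gives $\varepsilon S<\varepsilon P<D/300+0.05$, so $D<0.83\gamma+\varepsilon S$ implies $D<\gamma$.

The divergence of $\mathbf V$ differs from $2s+\nu-7$ by $(\ln s)'$. Hence
\begin{equation}\label{mu}
\ln\mu=\oint\nu\,dN-P-2(3P-D).
\end{equation}
The slow arc does not contribute to the integral. The part $y\leq5/3$, where $\nu<1$, contributes less than $P-S$. Elsewhere we use $\nu\,dN=d\ln s/(v-1)$. The ascent from $5/3$ to $3$ contributes less than $1.02\ln(\gamma/\varepsilon)$. By (\ref{desc2}) and (\ref{desc1}), the descent from $3$ to $5/3$ contributes less than
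$$
\int_\varepsilon^\infty\frac{ds}{s(2s/\varepsilon-1)}+\int_{2.4}^\infty\frac{ds}{s(2s-1)}=\ln2+\ln\frac{24}{19}<1 .
$$
Inserting these bounds and (\ref{minus}) in (\ref{mu}), with $\gamma\geq100$ and $\ell>4.6$, we find
$$
\ln\mu<1+1.02\ln\gamma-\frac{\gamma}{30}-1.31\,\ell<2.4-1.31\,\ell<\ln(3\varepsilon).
$$
Every closed orbit is therefore attracting and has an open basin. These basins are disjoint and cover the quadrant minus the equilibrium point, which is connected. Hence there is exactly one closed orbit, and the statement is proved.

From (\ref{main}) we get
\begin{equation}\label{gap}
2P-D>\frac{2\ell-D}{3}>\frac{2\ell-\gamma}{3}.
\end{equation}
The criterion of subsection \ref{s13} thus applies when $\varepsilon\leq e^{-D/2}$. In particular, \emph{for $\varepsilon\leq e^{-\gamma/2}$, every flat FLRW solution of the model other than the equilibrium point converges to the cycle and is nonlinearly stable to the future on any three-torus}.

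\subsection{Agreement with the $\Lambda CDM$ model}\label{s22}
Prescribe positive present values $\Omega_{m0}$, $\Omega_{r0}$, $\Omega_{d0}$ with sum one. Assume $e^{\gamma/10}>2/\Omega_{d0}$ and $\varepsilon<\Omega_{m0}$, which is automatic for realistic values. On the slow arc, $r$ and $m$ decrease. By (\ref{plus}) and (\ref{minus}), the quantity $\Omega_{m0}/m+\Omega_{r0}/r$ increases from below $\Omega_{d0}$ to above $1$. It equals $\Omega_{d0}$ at a single point $(r_0,m_0)$, which we take as the present time. With the choice
$$
b=\frac{\Omega_{m0}}{\Omega_{d0}\,m_0},\qquad 1-b=\frac{\Omega_{r0}}{\Omega_{d0}\,r_0},
$$
the cycle passes exactly through the prescribed values. Moreover $\Omega_{r0}<r_0<1/\Omega_{d0}$. The Hubble constant is free, by scale invariance.

Since $r'>-4r$, the slow arc began at a redshift $z_+$ such that
\begin{equation}\label{zplus}
1+z_+>(\Omega_{d0}\,r_+)^{1/4}>(\Omega_{d0}/2)^{1/4}e^{\gamma/40}.
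\end{equation}
On this arc $(\ln\rho_d)'=-\varepsilon$, $(\ln a^3\rho_m)'=\varepsilon/m$ and $(\ln a^4\rho_r)'=\varepsilon/r$. Before the present time, $m>r>\Omega_{r0}$. Comparing with the $\Lambda CDM$ model that has the same present densities, we obtain
\begin{equation}\label{close}
\left|\ln\frac{\rho_i(z)}{\rho_i^{\Lambda CDM}(z)}\right|\leq\frac{\varepsilon}{\Omega_{r0}}\ln(1+z),\qquad 0\leq z\leq z_+,\quad i=m,r,d .
\end{equation}
The same bound follows for $H^2$.

Later on the slow arc, when $m\leq1$, we have $\rho_m+2\rho_r\leq\rho_d$ and the expansion accelerates. Since $m'>-3m$ and $m_-<\varepsilon$, each period contains more than $\ell/3$ consecutive e-folds of acceleration.

Hence, taking first $\gamma$ large and then $\varepsilon$ small, \emph{the stable cycle reproduces the $\Lambda CDM$ densities with any accuracy, back to any redshift, and contains as many e-folds of inflation as desired}. We have not fitted the model to data. However, (\ref{close}) shows that it can match any $\Lambda CDM$ prediction that depends only on the background after $z_+$, if matter and radiation have their standard composition.

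The model of \citet{Fay20} has no such limit. There, $(\ln a^4\rho_r)'=\alpha\Omega_d$ and $(\ln\Omega_m)'>-3\Omega_d$, so
$$
\rho_r(z)\leq\rho_{r0}(1+z)^4\left[\Omega_{m0}/\Omega_m(z)\right]^{\alpha/3},
$$
and closed orbits need $\alpha>4$. For the best fit $\alpha=5.42$, $\Omega_{m0}=0.298$, the radiation density is below $12\%$ of its $\Lambda CDM$ value in the matter era, where $\Omega_m>0.98$.

As an example, take $\Omega_{m0}=0.298$, $\Omega_{r0}=9.1\times10^{-5}$ and $\varepsilon=10^{-80}$. The cycle is unique and has $\mu<1$, so $D$ depends continuously on $\gamma$. By (\ref{main}) we can choose $\gamma$ so that $D=115$, nearly the vacuum drop per period found by \citet{Fay20}. Integrating $[\ln(1+r)]'>s-4$ over the fast arc gives $\ln(1+r_+)>105$, so $z_+>10^{11}$ by (\ref{zplus}). For $z\leq10^{11}$, which includes nucleosynthesis, the right side of (\ref{close}) is below $10^{-74}$. Table \ref{tab1} compares the two models.

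\begin{table}
\begin{center}
\begin{tabular}{|l||c|c|}
\hline
 & \citet{Fay20}, best fit & Model (\ref{model}), $\varepsilon=10^{-80}$\\
\hline
Logarithmic vacuum drop $D$ & $\simeq115$ & $115$\\
Accelerated e-folds per period & $7.3$ & $>61$\\
Multiplier $\mu$ & $1$ & $<3\times10^{-80}$\\
Factor on a small $\Omega_K$ per period & $\simeq e^{38}$ & $<e^{-84}$\\
$\rho_r/\rho_r^{\Lambda CDM}$ in the matter era & $<0.12$ & $1$ within $10^{-74}$\\
Stability & unstable & nonlinearly stable\\
\hline
\end{tabular}
\caption{The two models for the same present density parameters and nearly the same vacuum drop. The first two entries for the earlier model are taken from \citet{Fay20}.}
\label{tab1}
\end{center}
\end{table}

\section{Discussion and conclusion}\label{s3}
We asked whether a $\Lambda CDM$ periodic history can be an attractor. For a closed orbit with $\mu<1$, the answer depends on the sign of $2P-D$. If it is positive, the orbit is nonlinearly stable without symmetry. If it is negative, curvature destroys it. We have not decided the marginal case. The model (\ref{model}) realises the stable case with a unique, globally attracting cycle as close to $\Lambda CDM$ as desired. An orbit with $\mu<1$ persists under smooth changes of the couplings that are small in the $C^1$ norm, and so does the inequality $D<2P$. Stable periodicity therefore holds for an open set of coupling functions.

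The mechanism is a relaxation oscillation. During the $\Lambda CDM$ era the vacuum decays very slowly. The acceleration that follows dilutes the old radiation and matter, until they are comparable to what this slow decay supplies. The ratio $y$ then falls below its threshold and the vacuum decays quickly, which starts a new radiation era. As radiation redshifts faster than matter, $y$ rises again and the fast decay stops, leaving a smaller vacuum energy.

The criterion has a simple meaning for the total fluid. Its mean equation of state is $\bar w=D/(3P)-1$, and the scale factor is $t^{2P/D}$ times a periodic function of $\ln t$. The condition $D<2P$ is $\bar w<-1/3$, so a stable cycle is a modulated power law inflation. Conserved matter forces $\bar w=0$, whatever the coupling to radiation. In a stable cycle, baryons must therefore be created again in each period.

Several problems remain. The couplings are phenomenological, and realistic cycles need very small $\varepsilon$ and $b$. The stability proof concerns the covariant equations (\ref{cov}) and perturbations below a size $\delta$ that we have not estimated; it does not cover collapsed structures such as galaxies. We have not computed the spectrum of primordial fluctuations, which is needed for a comparison with the CMB anisotropies. Finally, the initial singularity is still present, although $\int dN/(aH)$ diverges towards the past when $D<2P$, so that the cycle has no particle horizon.

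\end{document}
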